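\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\new}{\mathrm{H}^n_{\mathrm{new}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\im}{im}

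\title[Automorphisms and cohomology of cyclic coverings]{Automorphisms and Cohomology of Finite Cyclic Coverings of Smooth Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Z$ be any smooth projective variety of dimension $n\geq2$, in any characteristic, and let $H$ be very ample. We show that the automorphism group of a smooth cyclic covering of $Z$ defined by a power of $H$ acts faithfully on the middle cohomology whenever the branch divisor lies in $|dH|$ with $d\geq 3$. For $Z=\PP^n$ this is a theorem of Lyu and Pan. The proof bounds logarithmic Lefschetz numbers by the polar degrees of $Z$. Over the complex numbers we also treat the remaining case $d=2$. There, faithfulness can fail only over a projective space, or over a quadric or a scroll over a curve of odd dimension.
\end{abstract}

\maketitle
\tableofcontents

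\section{Introduction}

A Torelli theorem produces an isomorphism of varieties from an isomorphism of their cohomology groups. The uniqueness of this isomorphism is a question about a single variety.

\begin{question}\label{question}
For which smooth projective varieties $X$ of dimension $n$ is the representation of $\Aut(X)$ on $\Ho^n(X)$ faithful?
\end{question}

The answer is classically positive for curves of genus at least two and for K3 surfaces. It is also positive for complex varieties with very ample canonical bundle, by the action on holomorphic $n$-forms (see \cite{LZ}). Javanpeykar and Loughran \cite{JL} treated tame linear automorphisms of hypersurfaces. Chen, Pan and Zhang \cite{CPZ} proved faithfulness for complete intersections other than quadrics, elliptic curves and intersections of two quadrics. The work closest to this paper is that of Lyu and Pan \cite{LP}, who proved it for smooth cyclic coverings of $\PP^n$, $n\geq2$, other than quadrics.

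The proofs in \cite{CPZ} and \cite{LP} use the infinitesimal Torelli theorem and a lifting to characteristic zero. Neither is available for coverings of a general variety. Our first main theorem nevertheless allows an arbitrary base. We write $\new\subset\Ho^n(X,\Ql)$ for the orthogonal complement of the cohomology of the base.

\begin{theorem}\label{M1}
Let $Z$ be a smooth connected projective variety of dimension $n\geq2$ over an algebraically closed field $K$, and let $H$ be a very ample line bundle on $Z$. Let $f:X\to Z$ be a smooth $k$-fold cyclic covering defined by $L=H^{\otimes m}$ and a section of $L^{\otimes k}$, where $k\geq2$ and $km\geq3$. Then for $\ell\neq\operatorname{char}K$ the representation
\[
\Aut(X)\longrightarrow \GL\big(\Ho^n_{\text{\'et}}(X,\Ql)\big)
\]
is faithful. More precisely, no non-trivial automorphism of $X$ restricts to the identity on $\new$.
\end{theorem}

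For $(Z,H)=(\PP^n,\OO(1))$ the condition $km\geq3$ says that $X$ is not a quadric, so we recover both main theorems of \cite{LP}. The automorphisms are not assumed to descend to $Z$, to preserve a polarization, or to be tame.

Theorem \ref{M1} covers every very ample $L$ when $k\geq3$. For double coverings new exceptions appear, and our second main theorem determines them over $\CC$.

\begin{theorem}\label{M2}
Let $Z$ be a smooth connected complex projective variety of dimension $n\geq2$. Let $X\to Z$ be a smooth $k$-fold cyclic covering, $k\geq 2$, defined by a very ample line bundle $L$. Then $\Aut(X)$ acts faithfully on $\Ho^n(X,\mathbb Q)$ unless $k=2$ and one of the following holds:
\begin{enumerate}
\item $(Z,L)=(\PP^n,\OO(1))$;
\item $n$ is odd and $(Z,L)$ is a quadric hypersurface with its hyperplane bundle;
\item $n$ is odd and $(Z,L)$ is a scroll over a curve, that is, a $\PP^{n-1}$-bundle on whose fibers $L$ has degree one.
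\end{enumerate}
Each case contains coverings with non-faithful action, in every dimension that it allows.
\end{theorem}

These examples exist in odd characteristic as well, so the bound $km\geq3$ in Theorem \ref{M1} is sharp. We do not prove that the list in Theorem \ref{M2} is complete in positive characteristic.

The idea of detecting an automorphism by its Lefschetz number is used in \cite{JL}, where the fixed loci are smooth hypersurfaces in linear spaces. For an arbitrary base, and for wild automorphisms, the fixed scheme is not known explicitly, so we estimate its contribution instead.

Section 2 collects basic facts on cyclic coverings. In Section 3 we use a special case of the logarithmic trace formula of Kato and Saito \cite{KS} to express Lefschetz numbers by Segre classes. A B\'ezout inequality in the style of \cite[Chapter 12]{Fu} then bounds them by the polar degrees of $Z$. Theorem \ref{M1} is proved in Section 4. For $km=2$ the bounds are no longer strict. In Section 5 we handle this case by projective duality and vanishing cycles.

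\section{Finite Cyclic Coverings}

In this section we fix the notation. Let $K,Z,H,L=H^{\otimes m}$ and $k\geq2$ be as in Theorem \ref{M1}, and put $d=km$. We allow $d=2$ unless otherwise stated. Cohomology has coefficients in $\Ql$, the symbol $\equiv$ denotes numerical equivalence, and $\PP(V)$ is the space of lines in $V$.

\begin{definition}
Let $s\in \Ho^0(Z,L^{\otimes k})$ be a section with zero divisor $D$. The associated \emph{$k$-fold cyclic covering} $f:X\to Z$ is the hypersurface $t^k=s$ in the total space of $L$, where $t$ is the tautological section.
\end{definition}

We assume that $X$ is smooth and that $k$ is invertible in $K$. For $d\geq3$ the second assumption follows from the first, by Remark \ref{tame}. The divisor $R=\{t=0\}\cong D$ is then smooth and connected, and
\[
\OO_X(R)=f^*L,\qquad T_X(-\log R)=f^*T_Z(-\log D).
\]
Fix a primitive $k$-th root of unity $\zeta$. The covering transformation $\tau:t\mapsto\zeta t$ has fixed scheme $R$.

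Put $V=\Ho^0(Z,L)^\vee$, and let $C\subset V$ be the affine cone over $Z\subset\PP(V)$. We view $s$ as a homogeneous function on $C\smallsetminus 0$. Since $f_*\OO_X=\bigoplus_{i<k}L^{-i}$, we have $\Ho^0(X,\OO_X(R))=V^\vee\oplus Kt$. These sections embed $X$ in $\PP(V_X)$, where $V_X=V\oplus K$. The map $f$ is the projection from the point $v=(0,1)\notin X$, and $\tau$ is induced by the reflection
\begin{equation}\label{refl}
x\longmapsto x+(\zeta-1)\,t(x)\,v .
\end{equation}

An automorphism commuting with $\tau$ preserves $R$. It therefore acts on $\Ho^0(X,\OO_X(R))$, fixing $t$ and preserving $V^\vee$. This identifies the centralizer of $\tau$ in $\Aut(X)$ with the linear algebraic group
\[
G=\{g\in\GL(V): g(C)=C,\ s\circ g=s\},
\]
in which $\tau$ is the scalar $\zeta^{-1}$. A connected algebraic group acts trivially on cohomology. Hence the elements of $G$ acting trivially on a given subspace of $\Ho^*(X)$ form a closed subgroup.

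\begin{lemma}\label{tau}
The automorphism $\tau$ acts trivially on $\Ho^i(X)$ for $i\neq n$. There is a $G$-stable orthogonal decomposition $\Ho^n(X)=\Ho^n(X)^\tau\oplus\new$.
\end{lemma}

\begin{proof}
As $R$ is ample, $\Ho^i(X)$ injects into $\Ho^i(R)$ for $i<n$, and $\tau$ is the identity on $R$. Poincar\'e duality gives the case $i>n$. Finally $\Ho^n(X)^\tau=f^*\Ho^n(Z)$, and the intersection form is non-degenerate on it because $\tau$ is an isometry of finite order.
\end{proof}

\begin{lemma}\label{secant}
Let $W$ be a smooth connected projective variety of dimension $n\geq2$. Let $\varphi\neq\psi$ be morphisms $W\to\PP^N$ with $\varphi^*\OO(1)\equiv\psi^*\OO(1)\equiv A$ ample, and let $Y$ be the scheme on which they agree. Then $\mathcal I_Y\otimes\varphi^*\OO(1)\otimes\psi^*\OO(1)$ is globally generated. Every effective divisor $F\subset Y$ satisfies $F\cdot A^{n-1}<2A^n$.
\end{lemma}

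\begin{proof}
The sheaf is generated by the minors $p_{ij}=\varphi^*x_i\,\psi^*x_j-\varphi^*x_j\,\psi^*x_i$. They are not all zero, and they are sections of a line bundle of numerical class $2A-F$. If $F\cdot A^{n-1}\geq2A^n$, this line bundle is trivial, so the $p_{ij}$ are proportional. The line joining $\varphi(w)$ to $\psi(w)$ is then constant. This is impossible, since $\varphi(W)$ has dimension $n\geq2$.
\end{proof}

\section{Lefschetz Numbers and Polar Degrees}

Let $\Lambda(g,W)=\sum(-1)^i\operatorname{tr}(g\mid\Ho^i(W))$ denote the Lefschetz number of an automorphism of a smooth projective variety $W$. It is the intersection number of the graph with the diagonal. By \cite[Proposition 6.1]{Fu},
\begin{equation}\label{classical}
\Lambda(g,W)=\int c(T_W)\cap\Seg(W^g,W),
\end{equation}
where $\Seg(W^g,W)$ is the Segre class of the fixed scheme. For a closed subscheme $Y\subset Z$ and for $g\in G$ we put
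\[
I(Y)=(-1)^n\int c\big(T_Z(-\log D)\big)\cap\Seg(Y,Z),\qquad Y(g)=Z\cap\PP(\ker(g-1)).
\]
The intersection is scheme-theoretic.

\begin{proposition}\label{trace}
For every $g\in G$ we have $\Lambda(g,X)-\Lambda(g,R)=(-1)^nk\,I(Y(g))$.
\end{proposition}

\begin{proof}
We follow the method of \cite{KS}. Let $\pi$ be the blow-up of $X\times X$ along $R\times R$. Let $j$ be the inclusion of the exceptional divisor, and $p$ its projection to $R\times R$. Let $\Delta'$ and $\Delta'_g$ be the strict transforms of the diagonal $\Delta$ and of the graph of $g$. Both are isomorphic to $X$.

The blow-up formula \cite[Theorem 6.7]{Fu} gives $\pi^*[\Delta]=[\Delta']+j_*p^*[\Delta_R]$. The intersection of $\Delta'_g$ with the exceptional divisor maps isomorphically to the graph of $g|_R$. The projection formula thus yields
\[
\Delta'\cdot\Delta_g'=\Lambda(g,X)-\Lambda(g,R).
\]

The normal bundle of $\Delta'$ is $T_X(-\log R)$. The subscheme $\Delta'\cap\Delta'_g$ of $X$ is locally defined by $g^*w/w-1$, for a local equation $w$ of $R$, together with the functions $g^*a-a$ for $a\in\OO_X$. Take linear coordinates $x_i$ on $V$. Where $x_0\,g^*x_0\neq0$ we may use $w=t/x_0$ and $a=x_i/x_0$. Since $g^*w/w=x_0/g^*x_0$, the ideal is generated by the functions $(g^*x_i-x_i)/x_0$. Hence $\Delta'\cap\Delta_g'=f^{-1}(Y(g))$.

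The result now follows from \cite[Proposition 6.1]{Fu}, because $f$ is flat of degree $k$ and Segre classes commute with flat pullback.
\end{proof}

\begin{corollary}\label{key}
If $g\in G$ acts trivially on $\new$, then
\[
I(Y(g))-I(Y(g\tau^j))=I(Z)\qquad\text{for }0<j<k.
\]
\end{corollary}

\begin{proof}
The automorphisms $g$ and $g\tau^j$ agree on $R$. So the left side is
\[
(-1)^nk^{-1}\big(\Lambda(g,X)-\Lambda(g\tau^j,X)\big).
\]
By Lemma \ref{tau} this depends only on the action of $g$ on $\new$. We may therefore compute it for $g=1$, where $Y(1)=Z$ and $Y(\tau^j)=\emptyset$.
\end{proof}

Let $J$ be the bundle of first jets of $H$, an extension of $H$ by $\Omega_Z\otimes H$. It is globally generated because $H$ is very ample. Hence $c_a(J)$, multiplied by classes of globally generated line bundles, has non-negative degree on effective cycles \cite[\S12.1]{Fu}. In particular the \emph{polar degrees} satisfy
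\[
\delta_a=\int_Zc_a(J)H^{n-a}\geq0,\qquad \delta_0>0.
\]
Define integers $u_j$ by
\[
U(z)=\frac1{(1+z)(1-(d-1)z)}=\sum_{j\geq0}u_jz^j,
\]
and put $u_j=0$ for $j<0$. Thus $u_0=1$, and $u_j=(d-2)u_{j-1}+(d-1)u_{j-2}$ for $j\geq1$.

Let $Y\neq Z$ be a closed subscheme, and $e\geq1$ an integer. We say that $Y$ is \emph{cut out in degree $e$} if $\mathcal I_Y\otimes H_e$ is globally generated for some line bundle $H_e\equiv eH$. Let $B$ be the blow-up of $Z$ along $Y$, with exceptional divisor $E$. Then $M=H_e-E$ is globally generated on $B$, and we put
\begin{align*}
\mu_{a,i}&=e^{-i}\int_Bc_a(J)M^iH^{n-a-i} &&(0\leq i\leq n-a),\\
\eps_{a,i}&=\mu_{a,i}-\mu_{a,i+1}=e^{-i-1}\int_Ec_a(J)M^iH^{n-a-i-1}&&(0\leq i<n-a).
\end{align*}
All these numbers are non-negative. We obtain the B\'ezout inequality
\begin{equation}\label{bezout}
\sum_i\eps_{a,i}=\delta_a-\mu_{a,n-a}\leq\delta_a .
\end{equation}
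Also $e\,\eps_{a,0}$ is the degree of $c_a(J)H^{n-a-1}$ on the divisorial part of $Y$.

\begin{proposition}\label{expansion}
We have $I(Z)=\sum_a\delta_au_{n-a}$. If $Y$ is cut out in degree $e$ and $\theta=ez/(1-(e-1)z)$, then
\[
I(Y)=\sum_{a,i}(-1)^{i+1}\eps_{a,i}\,[z^{n-a}]\big(\theta^{i+1}U\big),
\]
where $[z^j]$ denotes the coefficient of $z^j$. The same formula holds for each connected component of $Y$, if $E$ is replaced in the integral for $\eps_{a,i}$ by its part over that component.
\end{proposition}

\begin{proof}
In the Grothendieck group, $\Omega_Z(\log D)=(J-H^{1-d})\otimes H^{-1}$. For a virtual bundle $\xi$ of rank $r$, the class $c_r(\xi\otimes H^{-1})$ is the degree $r$ part of $c(\xi)/(1+H)$. Hence $I(Z)=\int c(J)U(H)$.

The Segre class of $Y$ is the direct image of $[E]/(1+E)$. Therefore
\[
I(Y)=-\int_Ec_{n-1}\big(\Omega_Z(\log D)-\OO(-E)\big)=-\int_E\frac{c(J)\,U(H)}{1+H-E}.
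\]
Now write $1+H-E\equiv1-(e-1)H+M$ and expand in powers of $M$.
\end{proof}

\begin{remark}\label{tame}
Suppose that $\operatorname{char}K$ divides $k$. Then $ds$ is a global section of $\Omega_Z\otimes L^k$, and $X$ is singular above its zeros. The computation above gives $c_n(\Omega_Z\otimes L^k)=\sum\delta_au_{n-a}$, which is positive for $d\geq3$. So $X$ cannot be smooth.
\end{remark}

\begin{proposition}\label{estimate}
\leavevmode
\begin{enumerate}
\item Let $d\geq3$. Let $Y_0,Y_1$ be disjoint, possibly empty, subschemes cut out in degree $1$ and contained in one member of $|H|$. Then
\[
|I(Y_0)|+|I(Y_1)|<I(Z).
\]
\item Let $Y$ be cut out in degree $e$, where $2\leq e\leq d/2$. Suppose that $Y$ lies in the fixed scheme of an automorphism $g\neq1$ of $Z$ with $g^*H\equiv H$. Then, summing over the connected components $Y'$ of $Y$,
\[
\sum_{Y'}|I(Y')|<I(Z).
\]
\end{enumerate}
\end{proposition}

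\begin{proof}
(1) Here $\theta=z$, and the sequence $u_j$ is non-decreasing. Fix $a<n$ and put $j=n-a$. Let $x$ be the sum of the numbers $\eps_{a,0}$ for $Y_0$ and $Y_1$. Their divisorial parts add up to at most a hyperplane section, so $x\leq\delta_a$. By \eqref{bezout}, the terms of index $a$ contribute at most
\[
xu_{j-1}+(2\delta_a-x)u_{j-2}\leq\delta_a(u_{j-1}+u_{j-2})\leq\delta_au_j
\]
to $|I(Y_0)|+|I(Y_1)|$. The last inequality is strict for $a=0$, since $n\geq2$.

(2) The series
\[
P=(1-\theta)U=\frac{1-(2e-1)z}{1-(d-1)z}\cdot\frac1{(1+z)(1-(e-1)z)}
\]
has non-negative coefficients. Indeed the first factor does because $d\geq2e$, and the second because $e\geq2$. Hence the coefficients of $\theta^iU$ are non-increasing in $i$. Moreover $[z^n](\theta P)>0$, so $[z^n](\theta^2U)<u_n$.

By \eqref{bezout}, the terms of index $a>0$ contribute at most $\delta_au_{n-a}$. Those of index $0$ contribute at most
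\[
\eps_{0,0}\,u_n+(\delta_0-\eps_{0,0})\,[z^n](\theta^2U).
\]
Lemma \ref{secant} gives $e\,\eps_{0,0}<2\delta_0$, so $\eps_{0,0}<\delta_0$. The last expression is therefore less than $\delta_0u_n$.
\end{proof}

\section{Automorphisms of Finite Cyclic Coverings}

We first treat the automorphisms commuting with $\tau$.

\begin{proposition}\label{central}
If $d\geq3$, no non-trivial element of $G$ acts trivially on $\new$.
\end{proposition}

\begin{proof}
Suppose that $g\neq1$ acts trivially. Put $Y_j=Y(g\tau^j)=Z\cap\PP(\ker(g-\zeta^j))$. By Corollary \ref{key},
\begin{equation}\label{eqI}
I(Y_0)-I(Y_j)=I(Z)>0\qquad(0<j<k).
\end{equation}
If $g$ were a scalar $\zeta^j$, this would read $-I(Z)=I(Z)$. So $g$ acts non-trivially on $Z$. Since it preserves $L$, we have $g^*H\equiv H$.

Suppose that $m=1$, so that $k\geq3$. If some $Y_j$ with $j\neq0$ is empty, then \eqref{eqI} contradicts Proposition \ref{estimate}(1). Otherwise $\zeta^2$ is an eigenvalue of $g$ different from $1$ and $\zeta$. Then $Y_0$ and $Y_1$ lie in a common hyperplane, and we reach the same contradiction.

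Suppose that $m\geq2$. The elements acting trivially on $\new$ form a closed subgroup of $\GL(V)$, so we may assume that $g$ is unipotent or semisimple.
\begin{itemize}
\item If $g$ is unipotent, then $Y_1$ is empty and $Y_0$ is cut out in degree $m\leq d/2$.
\item If $g$ is semisimple, then $Y_0$ and $Y_1$ are disjoint unions of connected components of the fixed scheme $Z^g$. By Lemma \ref{secant}, $Z^g$ is cut out in degree $2\leq d/2$.
\end{itemize}
In both cases \eqref{eqI} contradicts Proposition \ref{estimate}(2).
\end{proof}

Let $\Gamma\subset\Aut(X)$ be the normal subgroup acting trivially on the whole of $\Ho^*(X)$. Its elements preserve numerical classes of divisors. We next show that they commute with $\tau$.

\begin{lemma}\label{linear}
Every very ample line bundle $A\equiv R$ on $X$ is isomorphic to $\OO_X(R)$. Consequently $\Gamma$ is a closed subgroup of $\mathrm{PGL}(V_X)$.
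\end{lemma}

\begin{proof}
Let $S$ be the image of the map
\[
\Ho^0(X,A)\otimes\OO_X\to A\oplus\tau^*A,\qquad \sigma\mapsto(\sigma,\tau^*\sigma).
\]
The minors of this map generate the ideal of the fixed scheme $R$ of $\tau$. So we have an exact sequence
\[
0\to T\to S\to\tau^*A\to0,\qquad T=A(-R)\equiv0 .
\]
Its class lies in $\Ho^1$ of the inverse of an ample line bundle. In characteristic zero it vanishes by Kodaira's theorem, and we put $F=\mathrm{id}$. In positive characteristic it is killed by a power $F$ of the absolute Frobenius, by Serre duality and Serre vanishing, since $n\geq2$.

In either case there is a retraction $F^*S\to F^*T$. Thus $F^*T$ is globally generated and numerically trivial, hence trivial. The composite
\[
F^*(\Ho^0(X,A)\otimes\OO_X)\to F^*S\to F^*T\cong\OO_X
\]
is a constant linear form. As $K$ is perfect, it equals $F^*\lambda$ for a linear form $\lambda$ on $\Ho^0(X,A)$. As $F$ is faithfully flat, $\lambda$ factors through $S$ and is non-zero on $T$. A non-zero map $T\to\OO_X$ is an isomorphism, which proves the first assertion.

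Applying it to $A=g^*\OO_X(R)$ shows that $\Gamma$ acts linearly. It is then a union of components of the stabilizer of $X$ in $\mathrm{PGL}(V_X)$.
\end{proof}

\begin{proposition}\label{commute}
If $d\geq3$, every element of $\Gamma$ commutes with $\tau$.
\end{proposition}

\begin{proof}
Let $g\in\Gamma$ and $\tau'=g\tau g^{-1}$.

Suppose that $m\geq2$, and embed $Z$ by $H$. The morphisms $fg$ and $fg\tau$ agree on $R\equiv mf^*H$, so they are equal by Lemma \ref{secant}. Hence $\tau'$ is a covering transformation. It acts on the normal bundle of its fixed divisor by $\zeta$, so $\tau'=\tau$.

Suppose now that $m=1$, so that $k\geq3$, and that $\tau'\neq\tau$. By Lemma \ref{linear}, $\tau'$ is induced by a reflection of the form \eqref{refl}, given by a vector $v'$ and a linear form $t'$ with $t'(v')=1$. Put $h=\tau'\tau^{-1}\in\GL(V_X)$. It has determinant $1$ and induces a non-trivial element of $\Gamma$.

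\emph{Step 1.} We claim that $\Gamma$ contains an element of one of the following types:
\begin{enumerate}
\item[(a)] a transvection $x\mapsto x+\lambda(x)w$, with $\lambda\neq0$, $w\neq0$ and $\lambda(w)=0$;
\item[(b)] a map which is the identity on $\ker t\cap\ker t'$, and has eigenvalues $\alpha^{\pm1}\neq1$ on a complementary plane containing $v$.
\end{enumerate}
If $v,v'$ or $t,t'$ are proportional, then $h-1$ has rank one, so $h$ is a transvection. Assume that neither pair is proportional.

If $t(v')t'(v)\neq1$, then $V_X=\langle v,v'\rangle\oplus(\ker t\cap\ker t')$, and $h$ acts through $\mathrm{SL}_2$ on the first summand. Either its unipotent part is of type (a), or $h$ is of type (b).

If $t(v')t'(v)=1$, rescale so that $t(v')=t'(v)=1$. Put $w=v'-v$, and choose $w'$ with $t(w')=0$ and $t'(w')=1$. Both reflections fix a complement of $\langle w,v,w'\rangle$. In the basis $(w,v,w')$ we have $\tau=\operatorname{diag}(1,\zeta,1)$, and $h$ is upper unitriangular with superdiagonal $(1-\zeta^{-1},\zeta-1)$. The commutator of $h$ and $\tau h\tau^{-1}$ has zero superdiagonal and corner entry
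\[
\pm(1-\zeta^{-1})(\zeta-1)(\zeta-\zeta^{-1}).
\]
This is non-zero because $k\geq3$, so the commutator is of type (a).

\emph{Step 2.} We show that an element $\sigma$ of either type has $\Lambda(\sigma,X)\neq\chi(X)$, which contradicts $\sigma\in\Gamma$. We use \eqref{classical}.

In case (a) the fixed scheme has ideal $\lambda\cdot\mathcal I_w$. Let $E_w$ be the exceptional divisor of the blow-up of $X$ at $w$, with $E_w=0$ if $w\notin X$. Then
\[
\chi(X)-\Lambda(\sigma,X)=\int c_n\big(T_X\otimes\OO(-R-E_w)\big)=(-1)^nkI(Z)-\epsilon,
\]
where $\epsilon=1$ if $w\in X$ and $\epsilon=0$ otherwise. This is non-zero.

In case (b) the fixed scheme is the disjoint union of the complete intersection $X\cap\{t=t'=0\}$ and a finite scheme. The latter lies on a line through $v$, so it has length $\epsilon\leq k$. Computing as in Proposition \ref{expansion}, we get
\begin{align*}
\chi(X)-\Lambda(\sigma,X)+\epsilon&=\int_Xc(T_X)\Big(1-\frac{R^2}{(1+R)^2}\Big)
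=k\int_Zc(T_Z(-\log D))\frac{1+2H}{1+H}\\
&=(-1)^nk\sum_a\delta_a(u_{n-a}-u_{n-a-1}).
\end{align*}
Every term of the last sum is non-negative, and $u_n-u_{n-1}\geq2$. The right side thus has absolute value at least $2k>\epsilon$.
\end{proof}

\begin{lemma}\label{reduce}
Suppose that $\Gamma\subset G$ and that $G$ acts faithfully on $\Ho^n(X)$. Then every automorphism $g$ of $X$ which is the identity on $\new$ lies in $G$.
\end{lemma}

\begin{proof}
The automorphism $g$ preserves the orthogonal complement $\Ho^n(X)^\tau$ of $\new$. So it commutes with $\tau$ on $\Ho^n(X)$. It also does so in the other degrees, where $\tau$ acts trivially. Thus $g\tau g^{-1}\tau^{-1}$ lies in $\Gamma$, which is trivial by the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
By Propositions \ref{central} and \ref{commute}, the hypotheses of Lemma \ref{reduce} hold. An automorphism which is the identity on $\new$ therefore lies in $G$, and it is trivial by Proposition \ref{central}.
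\end{proof}

\section{Double Coverings over the Complex Numbers}

In this section $K=\CC$, $k=2$ and $H=L$, and $Z\subset\PP(V)$ is not a linear space. Now $u_j=1$ for even $j\geq0$, and $u_j=0$ otherwise.

Let $\mathcal P$ be the conormal variety of $Z$. It is a projective bundle over $Z$ of dimension $\dim V-2$. Let $Z^\vee$ be the dual variety, and put $\df=\dim\mathcal P-\dim Z^\vee$. We use the following standard facts, for which see \cite{Te}, \cite{Ein}, \cite{Sa} and \cite{GH}.
\begin{enumerate}
\item[(D1)] A general fiber of $\mathcal P\to Z^\vee$, called a contact locus, is a linear subspace of $Z$ of dimension $\df$. We have $\delta_a>0$ if and only if $0\leq a\leq n-\df$.
\item[(D2)] We have $\df\leq n-2$, and $\df=0$ for a hypersurface. If $n\geq3$, and either $\df=n-2$ or $Z$ is covered by $(n-1)$-planes, then $Z$ is a scroll over a curve.
\item[(D3)] The variety $Z$ is not a cone, and its second fundamental form $\II$ at a general point has no kernel.
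\end{enumerate}
In particular $I(Z)>0$. By Corollary \ref{key}, $\tau$ acts non-trivially on $\Ho^n(X)$.

\subsection{Unipotent elements and elements of odd order}

\begin{proposition}\label{odd}
Let $g\neq1$ in $G$ be unipotent or of odd order. If $g$ acts trivially on $\Ho^n(X)$, then $n=3$ and $Z$ is a scroll over a curve.
\end{proposition}

\begin{proof}
Put $\nu=g-1$ and $Y=Y(g)$. As $Y(g\tau)=\emptyset$, Corollary \ref{key} gives $I(Y)=I(Z)$. In particular $Y\neq\emptyset$. Let $c$ be its codimension.

\emph{Step 1: $c$ is even, $\df\geq c-1$, and $\nu$ has rank $c$.} By Proposition \ref{expansion} with $e=1$,
\[
\sum_{n-a\text{ even}}\delta_a=\sum_{n-a\text{ even},\ i\text{ odd}}\eps_{a,i}-\sum_{n-a\text{ odd},\ i\text{ even}}\eps_{a,i}.
\]
Comparison with \eqref{bezout} shows that
\begin{equation}\label{equality}
\eps_{a,i}=0\ \text{ for $i$ even},\qquad \mu_{a,n-a}=0\ \text{ for $n-a$ even}.
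\end{equation}
For dimension reasons $\eps_{a,i}=0$ when $i<c-1$, while $\eps_{0,c-1}>0$. So $c$ is even, and $\delta_{n-c+2}=\mu_{n-c+2,c-2}=0$. By (D1), $\df\geq c-1$.

We claim that $\mu_{0,c}=0$. If $c=n$, this is part of \eqref{equality}. If $c<n$, then $\mu_{0,c+1}=\mu_{0,c}<\mu_{0,c-1}$. The claim then follows from the Khovanskii--Teissier inequality $\mu_{0,c}^2\geq\mu_{0,c-1}\mu_{0,c+1}$ \cite[\S1.6]{La}. Thus the image of $Z$ under the projection $\nu$ has dimension at most $c-1$.

The preimage $\mathcal P_Y$ of $Y$ has codimension $c$ in $\mathcal P$. So a general contact locus meets $Y$ in dimension at most $\df-c$, and is disjoint from $Y$ if $\df=c-1$. Its image under $\nu$ is therefore a linear space of dimension at least $c-1$, and must be the whole image of $Z$. As $Z$ spans $\PP(V)$, the space $V'=\im\nu$ has dimension $c$.

\emph{Step 2: $\df=c-1$.} Write $\nu(x)=\sum_{i=1}^c\lambda_i(x)w_i$. The $\lambda_i$ form a regular sequence on $C$ at every point $y$ above $Y$. If a polynomial $F$ vanishes on $C$, then so does $F(x+\nu x)$. Hence $\sum\lambda_i\,\partial_{w_i}F\in(\lambda_1,\dots,\lambda_c)^2$ on $C$, and so $\partial_{w_i}F(y)=0$. This shows that $V'\subset T_yC$.

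If $\df\geq c$, every contact locus meets the linear section $Y$. Then all tangent hyperplanes contain $V'$, and $Z$ is a cone. So $\df=c-1$, and $\dim Y=n-c\geq1$ by (D2).

\emph{Step 3: special contact loci.} The degree of $\mathcal P_Y$ with respect to the hyperplane class of $Z^\vee$ is $\int_Yc_{n-c}(J)=\delta_{n-c}>0$. So for some irreducible component $Y'$ of $Y$, the variety $\mathcal P_{Y'}$ maps generically finitely onto a divisor in the normalization of $Z^\vee$.

Let $(y,\xi)$ be a general point of $\mathcal P_{Y'}$. It is fixed by $g$, since $\xi$ vanishes on $V'$. Its image in the normalization is a smooth point, and the fiber of $\mathcal P$ over this point has dimension $c-1$, since the preimage of the divisor is a proper subset of $\mathcal P$. The map is thus flat along this fiber. So the fiber is a flat limit of contact loci, and hence a linear space $\PP(\Pi)\subset Z$ with $\dim\Pi=c$. It is stable under $g$. By generic finiteness, $\Pi\cap\ker\nu=\langle y\rangle$.

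\emph{Step 4: $g$ is not of odd order.} Otherwise $V=\ker\nu\oplus V'$ and $\Pi=\langle y\rangle\oplus V''$, where $V''$ is a $g$-stable hyperplane of $V'$. The complete intersection $Y$ is smooth and connected. It spans $\PP(\ker\nu)$, by the Koszul complex and Kodaira vanishing.

Let $w\in V''\subset C$ be an eigenvector, with eigenvalue $\alpha\neq\pm1$. The differential of $s$ at $w$ is non-zero, because $D$ is smooth. Since $s$ is invariant of degree $2$, this forces $\alpha^{-1}$ to be an eigenvalue of $g$ on $T_wC$. So $g$ has at least two eigenvalues on $V'$, and $V''$ contains a whole eigenspace.

There are finitely many eigenspaces, so one of them lies in $V''$ for a dense set of points $(y,\xi)$. Let $w\neq0$ belong to it. Then $C$ contains $\langle y,w\rangle$ for all $y\in Y$, and it contains one of the spaces $V''\ni w$. Thus $T_wC$ contains the hyperplane $\ker\nu\oplus V''$. So $Z$ is a hypersurface, contradicting $\df\geq1$.

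\emph{Step 5.} Hence $g$ is unipotent, and $\Pi$ is a single Jordan block of size $c$. It follows that $Y'\subset\PP(\ker\nu\cap\im\nu^{c-1})$. The dimension of $\ker\nu\cap\im\nu^{c-1}$ is the number of Jordan blocks of $\nu$ of size at least $c$. Each of these contributes at least $c-1$ to the rank $c$ of $\nu$. Since $\dim Y'=n-c\geq1$, we must have $c=2$ and $n=3$. Then $\df=n-2$, and (D2) applies.
\end{proof}

\subsection{Involutions}

By a \emph{node} and a \emph{cusp} we mean singularities of type $A_1$ and $A_2$. A critical point is a cusp when its Hessian has corank one and the cubic term along the kernel is non-zero.

\begin{lemma}\label{vanishing}
Let $X$ be a fiber of a flat projective family over a vector space. Let $g$ be a fiberwise automorphism of finite order. Suppose that some fiber has a point $p$ with $gp\neq p$ which is a cusp, or is a node with $n$ even. Then $g$ acts non-trivially on $\Ho^n(X)$.
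\end{lemma}

\begin{proof}
The smooth fibers are parametrized by a connected open set, so they are equivariantly diffeomorphic. The Milnor fiber at $p$ embeds in a nearby smooth fiber. It carries $n$-cycles $\delta,\delta'$ with $\delta\cdot\delta'\neq0$. The cycle $g\delta$ is supported near $gp$, so $g\delta\cdot\delta'=0$. Hence $g\delta$ and $\delta$ have different homology classes.
\end{proof}

A quadratic form on a direct sum $W_+\oplus W_-$ is called \emph{split} if it is the sum of a form on $W_+$ and a form on $W_-$. We write $u=u_++u_-$ for the components of a vector.

\begin{lemma}\label{split}
Let $h$ be a quadratic form on a subspace $S\subset W_+\oplus W_-$.
\begin{enumerate}
\item There is a split form $Q$ such that $h+Q|_S$ is non-degenerate.
\item Let $0\neq u\in S$ satisfy $S\cap\langle u_+,u_-\rangle=\langle u\rangle$. Let $\eta$ be a linear form on $W_+\oplus W_-$ with $\eta|_S=-h(u,\cdot)$. Assume that $\eta$ vanishes on $W_\pm$ if $u_\pm=0$. Then there is a split form $Q$ such that $Q(u,\cdot)=\eta$ and $h+Q|_S$ has kernel $\langle u\rangle$.
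\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose elements of $W_+^\vee\cup W_-^\vee$ restricting to a basis of $S^\vee$, and take a large multiple of the sum of their squares.

For (2), first solve $Q(u,\cdot)=\eta$ on each summand. By hypothesis, the elements of $W_+^\vee\cup W_-^\vee$ vanishing on $u$ span $(S/\langle u\rangle)^\vee$. Now add a sum of squares of such elements, as in (1).
\end{proof}

\begin{proposition}\label{involution}
If an element $g\in G$ of order two acts trivially on $\Ho^n(X)$, then $n$ is odd, and $Z$ is a hypersurface or a scroll over a curve.
\end{proposition}

\begin{proof}
Let $V=V_+\oplus V_-$ be the eigenspace decomposition. Both summands are non-zero, since $g\neq1,\tau$. Assume that $n$ is even, or that $Z$ is neither a hypersurface nor a scroll over a curve.

The involution acts on the family of double coverings parametrized by $\Ho^0(Z,L^2)^g$. This space contains $s$ and the restrictions of all split forms on $V$. By Lemma \ref{vanishing}, it suffices to find a split form $q$ whose restriction to $Z$ has, at a general point, a node if $n$ is even and a cusp if $n$ is odd.

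Let $C_\pm\subset V_\pm$ be the closures of the projections of $C$, and put $Z_\pm=\PP(C_\pm)$. Let $\rho$ be the codimension of $C$ in $C_+\times C_-$. If $\rho=0$, the smoothness of $C\smallsetminus0$ forces $C_\pm$, and hence $C$, to be linear. So $\rho\geq1$. If $\rho=1$ and both $Z_\pm$ are linear, then $Z$ is a hypersurface. Thus, when $n$ is odd and $\rho=1$, one of $Z_\pm$ is not linear.

Let $x=x_++x_-$ be a general point of $C$, and put $T=T_xC$ and $W_\pm=V_\pm/\langle x_\pm\rangle$. Let $\bar T$ be the image of $T$ in $W_+\oplus W_-$. Its projections $\bar T_\pm$ are the tangent spaces of $Z_\pm$, and $\dim\bar T_++\dim\bar T_-=n-1+\rho$.

\emph{Case 1: $x_+\notin T$.} Then $\bar T$ is the tangent space of $Z$. A split form $Q$ on $W_+\oplus W_-$ pulls back to a split form on $V$. Its restriction to $Z$ is singular at $x$, with quadratic part $Q|_{\bar T}$. Lemma \ref{split}(1) gives a node.

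If $u$ lies in the kernel of $Q|_{\bar T}$ and $\eta=Q(u,\cdot)$, the cubic term along $u$ is $\eta(\II(u,u))$. So for a cusp it suffices to find $u$ and $\eta$ as in Lemma \ref{split}(2), with $S=\bar T$ and $h=0$, such that $\eta(\II(u,u))\neq0$.

If $\rho=1$, then $\bar T=\bar T_+\oplus\bar T_-$. Say that $Z_+$ is not linear. Take $u\in\bar T_+$ general, and take $\eta\in W_+^\vee$ conormal to $Z_+$ and non-zero on $\II_{Z_+}(u,u)$.

If $\rho\geq2$, a general $u\in\bar T$ has $u_+\notin\bar T$. In particular $u_\pm\neq0$. A suitable $\eta$ exists unless $\II$ takes its values in the line of $V/T$ spanned by $x_+$. In that event $\II$ is a single quadric, of rank $n\geq2$ by (D3). No non-zero cubic has all its partial derivatives proportional to such a quadric. So the third fundamental form vanishes, and the second osculating space is constant (see \cite{GH}). Then $Z$ is a hypersurface, contrary to $\rho\geq2$.

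\emph{Case 2: $x_+\in T$.} Then $C$ is stable under scaling $V_+$ and $V_-$ separately. It defines a subvariety $\widehat Z\subset Z_+\times Z_-$ of dimension $n-1$ and codimension $\rho$, with tangent space $\bar T$.

Use $W_\pm$ as affine charts of $\PP(V_\pm)$ centered at $x_\pm$. A split form then becomes a pair of arbitrary polynomials $q_\pm$ of degree at most two on $W_\pm$. Near $x$ we have $Z\cong\widehat Z\times\CC^*$, with fiber coordinate $w$ near $1$, and the form restricts to $w^2q_++q_-$.

Let $\Theta\subset\bar T^\vee$ be the space of linear forms that factor both through $\bar T_+$ and through $\bar T_-$. It has dimension $\rho$. Take $0\neq\beta\in\Theta$, represented by $b_\pm\in W_\pm^\vee$, and put $S=\ker\beta$. Consider
\[
q_+=b_++Q_+,\qquad q_-=-b_-+Q_-,
\]
where $Q=Q_++Q_-$ is a split form on $W_+\oplus W_-$. We have $w^2q_++q_-=(w^2-1)q_++(q_++q_-)$. Taking $q_+$ as a coordinate, we see that this function is a suspension of the restriction of $q_-$ to the smooth germ $\Sigma=\widehat Z\cap\{q_+=0\}$. That restriction has quadratic part $(h+Q)|_S$, where $h$ is the quadratic part of $(b_+-b_-)|_{\widehat Z}$. Lemma \ref{split}(1) gives a node.

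Let $n$ be odd and $\rho\geq2$. Take $\gamma\in\Theta$ independent of $\beta$, represented by $c_\pm\in W_\pm^\vee$, and take $u\in S$ with $\gamma(u)\neq0$. Then $u_\pm\neq0$. Also $u_+\notin\bar T$, because $c_+-c_-$ vanishes on $\bar T$. By Lemma \ref{split}(2), we may choose $Q$ so that $(h+Q)|_S$ has kernel $\langle u\rangle$.

Now add $\lambda c_+^2$ to $q_+$, and add $-\lambda c_-^2+\mu b_-c_-$ to $q_-$. This does not change the quadratic part on $S$. The germ $\Sigma$ depends on $\lambda$ but not on $\mu$. Along a curve in $\Sigma$ with parameter $z$ and tangent vector $u$, we have
\[
b_-=-\big(Q_+(u_+)+h(u)+\lambda\gamma(u)^2\big)z^2+O(z^3).
\]
For general $\lambda$, the function $b_-c_-$ thus has a non-zero cubic term. So a general $\mu$ gives a cusp.

Finally let $n$ be odd and $\rho=1$. Say that $Z_-$ is not linear. For general $y\in C_+$, the projection $C\to C_+$ has a section through $(y,0)$, so it is a submersion there. Its fiber is a cone which is smooth at the vertex, hence a linear space. Thus a general fiber $\Phi_y$ of $\widehat Z\to Z_+$ is a linear space of codimension one in $Z_-$. Likewise a general fiber $\Psi_{y'}$ of $\widehat Z\to Z_-$ is a linear space of codimension one in $Z_+$.

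Only finitely many linear spaces of codimension one in $Z_-$ pass through $y'$, since otherwise they would fill the embedded tangent space. So $\Phi_y$ is constant for general $y\in\Psi_{y'}$, and $Z$ contains the join of $\Psi_{y'}$ and $\Phi_y$. This is an $(n-1)$-plane through a general point. By (D2), $Z$ is a scroll over a curve, which we excluded.
\end{proof}

\subsection{Automorphisms not commuting with the covering involution}

\begin{proposition}\label{dihedral}
If $G$ acts faithfully on $\Ho^n(X)$, then $\Gamma\subset G$.
\end{proposition}

\begin{proof}
The $(-1)$-eigenspace of $\tau$ on $\Ho^0(X,T_X)$ is $\Ho^0(Z,T_Z\otimes L^{-1})$. By Wahl's theorem \cite{Wa}, this vanishes for ample $L$ and $n\geq2$ unless $(Z,L)=(\PP^n,\OO(1))$. So the identity component of $\Gamma$ lies in $\Gamma\cap G=\{1\}$, and $\Gamma$ is finite by Lemma \ref{linear}.

Suppose that $g\in\Gamma$ does not commute with $\tau$. Put $\tau'=g\tau g^{-1}$ and $h=\tau'\tau\in\Gamma$. The order $r$ of $h$ is odd, since otherwise $h^{r/2}$ would lie in $\Gamma\cap G$. The two reflections generate a dihedral group $W\subset\GL(V_X)$ of order $2r$, with $r\geq3$. We can write $V_X=V_0\oplus\CC^2$, where $W$ fixes $V_0$, $\tau$ exchanges the coordinates $y_1,y_2$ of $\CC^2$, and $h=\operatorname{diag}(\alpha,\alpha^{-1})$ for a primitive $r$-th root of unity $\alpha$.

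Let $\widehat X$ be the punctured cone over $X$, and put $S=\widehat X/W$. The invariants $y_1y_2$ and $y_1^r+y_2^r$ define functions $a$ and $b$ on $S$. For $F\in\Sym^rV_0^\vee$, put
\[
\widehat X_F=\{(z,y)\in S\times\CC^2:\ y_1y_2=a(z),\ y_1^r+y_2^r=b(z)+F(z)\}.
\]
This scheme is finite and flat of degree $2r$ over $S$. The coordinates on $V_0$ descend to $S$, so $\widehat X\to\widehat X_0$ is a closed immersion. Both sides have degree $2r$ over the integral scheme $S$, so it is an isomorphism by flatness.

The group $\CC^*$ acts freely on $\widehat X_F$. Indeed, a point with non-trivial stabilizer has zero coordinates in $V_0$, and so would lie on $\widehat X_0$. The quotients $X_F=\widehat X_F/\CC^*$ thus form a flat projective family with an action of $h$, and $X_0=X$.

The map $Z\dashrightarrow\PP(V_0)$ is a projection from a point. It is generically finite, since $Z$ is not a cone. So at a general point $z$ of $S/\CC^*$, the map to $\PP(V_0)$ is an immersion and $a(z)\neq0$. As $r\geq3$, we can prescribe the $3$-jet of $F$ at $z$ arbitrarily. Putting $y_1=\sqrt a\,e^{w}$ and $y_2=\sqrt a\,e^{-w}$, the local equation of $X_F$ becomes
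\[
2a^{r/2}(\cosh rw-1)=b+F-2a^{r/2}.
\]
Choose $F$ so that the right side has a cusp at $z$. Then $X_F$ has a cusp at the point $(z,w=0)$, which is not fixed by $h$. This contradicts $h\in\Gamma$, by Lemma \ref{vanishing}.
\end{proof}

\begin{example}\label{examples}
The following examples work over any algebraically closed field of characteristic different from two.

For $(Z,L)=(\PP^n,\OO(1))$, the covering $X$ is a quadric, and the identity component of $\Aut(X)$ acts trivially on cohomology.

If $Z$ is a quadric of odd dimension $n$ and $D$ is general, then $X$ is a general intersection of two quadrics. By \cite{CPZ}, the kernel of the action is $(\mathbb Z/2)^{n+1}$.

Let $n\geq3$ be odd, $Z=\PP^1\times\PP^{n-1}$ and $L=\OO(1,1)$. Put $s=\sum_{i=1}^nq_ix_i^2$, where the $q_i$ are binary quadratic forms with $2n$ distinct roots in all. Then $D$ is smooth. Let $g$ fix $x_1$ and change the signs of $x_2,\dots,x_n$. Projecting to $\PP^1$, we find
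\[
\chi(Z\smallsetminus D)=2-2n,\qquad\chi(Y(g)\smallsetminus D)=0,\qquad\chi(Y(g\tau)\smallsetminus D)=2n-2 .
\]
Hence $\Lambda(g,X)-\Lambda(g\tau,X)=\chi(X)-\Lambda(\tau,X)$. So the trace of the involution $g$ on $\new=\Ho^n(X)$ equals the dimension, and $g$ acts trivially.
\end{example}

\begin{proof}[Proof of Theorem \ref{M2}]
By Theorem \ref{M1} we may assume that $k=2$. Suppose that $(Z,L)$ is not in the list. If $Z$ is a hypersurface of degree $e\geq3$, then $X$ is a smooth complete intersection of type $(2,e)$, and the action is faithful by \cite{CPZ}.

Otherwise consider the kernel of the action of $G$ on $\Ho^n(X)$. It is a linear algebraic group. By Propositions \ref{odd} and \ref{involution}, it contains no non-trivial unipotent element and no element of prime order, so it is trivial. Proposition \ref{dihedral} and Lemma \ref{reduce} now show that $\Aut(X)$ acts faithfully. The last assertion follows from Example \ref{examples}.
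\end{proof}

\end{document}
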